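# Exact profile of the non-Hermitian skin effect in the one-dimensional Bose gas at finite density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the non-Hermitian skin effect (NHSE) of the repulsive Lieb-Liniger gas in the thermodynamic limit, for every coupling and every strength of the imaginary vector potential. The ground-state density converges to an explicit profile, and the mean displacement is a single integral over the Fourier transform of the Bethe root density. We prove that repulsion strictly suppresses the NHSE and never removes it. An arbitrarily weak imaginary potential empties a finite fraction of the box, while the density diverges as a squared logarithm at the opposite wall. In a strong potential the skin depth decays as the inverse square of the potential, in contrast to the inverse first power for impenetrable bosons. The derivation starts from the many-body Hamiltonian and makes no hydrodynamic assumption.

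## I. Introduction

An imaginary vector potential drives the eigenfunctions of an open chain to one edge [1]. This is the simplest form of the NHSE [2], and for one particle it is described by an exponential envelope. At finite density the particles compete for the same edge, and the envelope no longer determines where they are.

Mao, Hao and Pan [3] studied this competition in the Lieb-Liniger gas [4]. They constructed its Bethe eigenfunctions and evaluated the density for four particles. Their results show that repulsion weakens the NHSE without destroying it. That evaluation integrates the Bethe wavefunction directly, so it does not extend to macroscopic particle numbers.

For lattice fermions, a real-space Fermi surface and an extensive density imbalance have been found [5,6]. Dóra and Moca [7] obtained the profile of an interacting system by bosonization, an approach since extended to several components [8]. Their profile is linear in the imaginary potential and becomes negative near one wall. To our knowledge, no exact profile beyond linear response is known at finite coupling.

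In this paper we obtain that profile for the model of Ref. [3], and prove that the many-body ground state converges to it. The proof uses an imaginary-time flow of the kind introduced for emptiness formation [9]. The closest work in method is that of Abanov and Khanikati [10], who solved the Lieb-Liniger emptiness instanton by a hodograph transformation with Bethe-dressed modes (see Ref. [11] for a determinant approach). We use the same separation of variables for a different boundary problem. Ref. [10] assumes that the hodograph map is invertible and that hydrodynamics describes the microscopic state. For the skin effect we prove both. Rigorous hydrodynamic bounds in the free-fermion setting go back to Ref. [12].

Section II defines the model and states the solution. Section III derives its physical consequences, and Sec. IV connects it to the many-body ground state. Section V is a summary. Three appendices supply the supporting proofs.

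## II. Model and solution

We consider $N$ bosons in $[0,L]$ with hard walls and $\hbar=2m=1$:

$$
\hat H_\phi=\sum_{j}(-i\partial_j+i\phi)^2+2c\sum_{j<l}\delta(x_j-x_l)=e^{\phi X}He^{-\phi X}. \tag{1}
$$

Here $X=\sum_jx_j$, $\phi>0$, $0<c<\infty$, and $H=\hat H_0$. Let $\Psi>0$ be the normalized ground state of $H$, with energy $E$. The right ground state of $\hat H_\phi$ is $\Psi_\phi=e^{\phi X}\Psi/\|e^{\phi X}\Psi\|$. As in Ref. [3], averages $\langle\cdot\rangle_\phi$ are taken in this state, and the NHSE is measured by

$$
\delta\langle x\rangle=\langle X\rangle_\phi/N-L/2 .
$$

We let $L\to\infty$ with $n=N/L$, $c$ and $\phi$ fixed. The letters $C$ and $a$ denote positive constants independent of $L$.

A uniform gas of density $\rho$ has a root density $f_\rho$, which vanishes outside $[-Q,Q]$ and inside it solves

$$
f_\rho=\frac1{2\pi}+\mathcal K*f_\rho,\qquad \mathcal K(k)=\frac{c}{\pi(c^2+k^2)},\qquad \int f_\rho\,dk=\rho . \tag{2}
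$$

Its energy density is $e(\rho)=\int k^2f_\rho\,dk$, and its pressure is $P=\rho e'-e$. We write $Z=2\pi f_\rho(Q)$, so that $Z^2$ is the Luttinger parameter.

We use the following standard fact [4,13,14]. If $\ell\to\infty$ and $N'/\ell\to\rho\ge0$, the ground-state energy per length of $N'$ bosons in a box of length $\ell$ tends to $e(\rho)$, for both Dirichlet and Neumann walls.

Define

$$
A_\rho(\lambda)=\int f_\rho(k)e^{i\lambda k}dk,\qquad w(\lambda)=1-e^{-c|\lambda|},
$$

$$
G(\rho)=\int_{-\infty}^{\infty}\frac{w(\lambda)A_\rho(\lambda)A_n(\lambda)}{\cosh\phi\lambda}\,d\lambda . \tag{3}
$$

Appendix A shows that $G$ is strictly concave and increases from $G(0)=0$ to $G(\infty)=n$. Let $\mathcal M_L(\xi)$ be the number of particles in $[0,\xi L]$ divided by $L$.

**Theorem.** *For all $n,c,\phi>0$, the function $\mathcal M_L$ converges to*

$$
\mathcal M(\xi)=\sup_{\rho\ge0}\,[G(\rho)-(1-\xi)\rho],\qquad 0\le\xi\le1 . \tag{4}
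$$

*More precisely, for each $\varepsilon>0$ there is $a>0$ such that, for large $L$, the event $\sup_\xi|\mathcal M_L-\mathcal M|>\varepsilon$ has probability at most $e^{-aL^2}$ in $\Psi_\phi$. Moreover,*

$$
\frac{\delta\langle x\rangle}{L}\longrightarrow D=\frac1{2n}\int_{-\infty}^\infty\big(1-e^{-c|\lambda|}\big)A_n(\lambda)^2\tanh^2(\phi\lambda)\,d\lambda . \tag{5}
$$

The limiting density $\varrho=\mathcal M'$ vanishes for $\xi\le\xi_*=1-G'(0)$. For $\xi>\xi_*$ it is the unique solution of

$$
G'(\varrho(\xi))=1-\xi . \tag{6}
$$

## III. NHSE in repulsive interaction

### A. Dependence on the interaction

Appendix A proves that, for each $\rho>0$, $G(\rho)$ strictly increases with $c$ and strictly decreases with $\phi$. By Eq. (4), $\mathcal M(\xi)$ has the same strict monotonicity wherever $0<\mathcal M<n$. Stronger repulsion therefore lowers the population of every interval $[\xi L,L]$ with $\xi_*<\xi<1$. Since $D=\frac12-\frac1n\int_0^1\mathcal M\,d\xi$, we obtain

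$$
D\ \text{is strictly decreasing in } c\ \text{and strictly increasing in }\phi .
$$

This establishes, in the thermodynamic limit, the trend found for $N=4$ in Ref. [3].

In the Tonks-Girardeau (TG) limit $c\to\infty$ of Eqs. (3)–(6), we have $w\to1$ and $A_\rho\to\sin(\pi\rho\lambda)/\pi\lambda$. Equation (5) then gives a strictly positive lower bound on $D$ valid for all $c$. The profile becomes elementary:

$$
\varrho_{\rm TG}(\xi)=\frac{2\phi}{\pi^2}\,\operatorname{arccosh}\!\Big[\sinh\frac{\pi^2n}{2\phi}\,\tan\frac{\pi\xi}{2}\Big]. \tag{7}
$$

It vanishes where the bracket is below one.

### B. Shape of the skin

Exchange $\rho$ and $n$ in Eq. (A5), divide by $\rho$, and let $\rho\to0$. This gives the empty fraction of the box,

$$
\xi_*=\int_{|k|>Q(n)}\frac{1+2\pi(\mathcal K*f_n)(k)}{2\phi\cosh(\pi k/2\phi)}\,dk>0 . \tag{8}
$$

Thus a macroscopic void opens for every $\phi>0$. Its size is exponentially small in $1/\phi$, so no expansion in powers of $\phi$ detects it.

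The opposite wall is governed by the decay of $G'$. Concavity gives

$$
\frac{G(r)-G(\rho)}{r}\le G'(\rho)\le n-G(\rho-1)\qquad (r>\rho>1).
$$

Choose $r$ with $Q(r)=2Q(\rho)$. The bounds (A3) and (A6), with $dQ/d\rho\le\pi$, then give $\ln G'\sim-\pi Q/2\phi$ at large $\rho$. Using the known asymptotics $Q\sim2\sqrt{c\rho}$ [4,15], we find

$$
\varrho(\xi)\sim\frac{\phi^2}{\pi^2c}\,\ln^2(1-\xi),\qquad \xi\to1 . \tag{9}
$$

The TG profile (7) has only a single logarithm. The difference arises because the dense layer at the wall is weakly coupled for every finite $c$.

### C. Weak and strong imaginary potential

Integration by parts gives $A_n=Z\sin(Q\lambda)/\pi\lambda+O(\lambda^{-2})$. Rescale $\lambda$ in Eq. (5), apply the Riemann-Lebesgue lemma, and use $\int_0^\infty u^{-2}\tanh^2u\,du=14\zeta(3)/\pi^2$. The result is

$$
D\sim\frac{7\zeta(3)}{\pi^4}\frac{Z(n)^2\phi}{n},\qquad\phi\to0 .
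$$

This agrees with the first moment of the bosonization profile $\varrho-n=(2Z^2\phi/\pi^2)\ln\tan(\pi\xi/2)$ of Ref. [7], written in our orientation.

The mean distance from the right wall, in units of $L$, is $\frac12-D$. By Eq. (A4), $\int wA_n^2\,d\lambda=n$. Since $|A_n|\le n$ and $w\le c|\lambda|$,

$$
\frac12-D=\frac1{2n}\int\frac{wA_n^2}{\cosh^2\phi\lambda}\,d\lambda\le\frac{cn\ln2}{\phi^2}. \tag{10}
$$

By dominated convergence the bound is asymptotically exact as $\phi\to\infty$. In the TG limit the same integral behaves as $n/\phi$. Equation (10) also shows that $D\to\frac12$ as $c\to0$.

### D. Momentum distribution

Reference [3] also considers the width $\overline{k^2}=\langle-\sum_j\partial_j^2\rangle_\phi$. Equation (14) below gives $\langle H\rangle_\phi=E+N\phi^2$ exactly. The $\lambda^2$ term of Eq. (A7) gives the matching identity $\int_0^1e(\varrho)\,d\xi=e(n)+n\phi^2$.

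Now evaluate a Hamiltonian with a different coupling $c'$ in the same state $\Psi_\phi$. The Theorem and Eq. (C1) imply

$$
\liminf\,\langle H_{c'}\rangle_\phi/L\ge\int_0^1e_{c'}(\varrho)\,d\xi ,
$$

with equality at $c'=c$. The expectation on the left is affine in $c'$, so its slope converges to the derivative of the right side. Hence the interaction energy per length tends to $\int v(\varrho)\,d\xi$, where $v=c\,\partial_ce$. The same argument applies at $\phi=0$, and

$$
\frac{\overline{k^2}-\overline{k^2}_{\phi=0}}{N}\longrightarrow\phi^2-\frac1n\Big[\int_0^1v(\varrho)\,d\xi-v(n)\Big]. \tag{11}
$$

Scaling gives $v=2e-P$, and Eq. (A2) gives $v''=-2\rho^2\kappa'>0$. By Jensen's inequality the broadening (11) is strictly below $\phi^2$. It equals $\phi^2$ for both free and impenetrable bosons, whose interaction energy vanishes. Unlike $D$, it is therefore not monotonic in $c$.

## IV. Microscopic derivation

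### A. Preliminaries

Order the positions as $x_{(1)}\le\dots\le x_{(N)}$ and put $y(m)=x_{(\lceil mL\rceil)}/L$ for $0<m\le n$. Then $y$ is the generalized inverse of $\mathcal M_L$, and $X=L^2\int_0^ny\,dm$. For a bounded function $\vartheta(m)$, define

$$
U_\vartheta=\exp\Big(L^2\!\int_0^n\vartheta y\,dm\Big),\qquad \Lambda_L[\vartheta]=L^{-2}\ln\|U_\vartheta\Psi\| . \tag{12}
$$

For Lipschitz $U$ we have the ground-state identity

$$
\langle U\Psi|H-E|U\Psi\rangle=\int|\nabla U|^2\Psi^2 . \tag{13}
$$

Since $|\nabla\ln U_\vartheta|^2\le L\int\vartheta^2dm$, the normalized state $U_\vartheta\Psi$ satisfies

$$
\langle H\rangle\le E+L\int_0^n\vartheta^2dm, \tag{14}
$$

with equality for constant $\vartheta$.

Next put $h=\ln\Psi$ and take $U=g/\Psi$ in Eq. (13). This gives

$$
\|g\nabla h-\nabla g\|^2\le\langle H\rangle_g-E \tag{15}
$$

for smooth, compactly supported, normalized real $g$. By Fatou's lemma it holds for all normalized real $g\in H_0^1((0,L)^N)$, symmetric or not. We write $\bar h[g]=L^{-2}\int g^2h$.

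We need three lemmas. The first is proved in Appendix B and the other two in Appendix C.

**Lemma 1.** *There are smooth functions $\rho,\theta,\Xi$ of $(m,\tau)\in(0,n)\times(-\infty,0]$ such that*

$$
\Xi_m=1/\rho,\qquad \Xi_\tau=2\theta,\qquad \theta_\tau=\partial_mP(\rho). \tag{16}
$$

*They have the following properties.*

*(a) $\rho\ge m$, $0<\theta\le\phi$ and $m/n\le\Xi<1$.*

*(b) At $\tau=0$, $\theta=\phi$ and $\Xi$ is the inverse of $\mathcal M$ on $(\xi_*,1)$.*

*(c) As $\tau\to-\infty$ at fixed $m$, $\theta\to0$ and $\Xi\to m/n$.*

*(d) Uniformly in $\tau$, $P\Xi\to0$ as $m\to0$, and $P(1-\Xi)\to0$ as $m\to n$.*

Let $\mu(p)=\inf_{\rho>0}[e(\rho)+p]/\rho\ge0$. The infimum is attained where $P(\rho)=p$. At that point $\mu'=1/\rho$ and $\mu''=-Z^4/2\pi^2\rho^4$.

**Lemma 2.** *Uniformly over any bounded equicontinuous family of positive functions $p(m)$,*

$$
\frac HL+\int_0^1p(\mathcal M_L(\xi))\,d\xi\ge\int_0^n\mu(p(m))\,dm-o(1).
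$$

*Also, the ground state of a Dirichlet box has a uniform macroscopic density in probability.*

**Lemma 3.** *Let $g,\tilde g$ be sequences of normalized real states in $H_0^1$ with kinetic energy $O(L)$. If $y$ converges in mean square to the same deterministic function in both, then $\bar h[g]-\bar h[\tilde g]\to0$.*

The action of the flow (16) is

$$
\mathcal A=\int_{-\infty}^0\Big[\int_0^n\theta^2dm+\Delta(\tau)\Big]d\tau,\qquad \Delta(\tau)=\int_0^n\frac{e(\rho)}{\rho}\,dm-e(n).
$$

Here $\Delta\ge0$, because $e(\rho)/\rho\ge\mu(P(n))-P(n)/\rho$ and $\int dm/\rho\le1$.

### B. Upper bound

Fix $\psi\in C_c^\infty(0,n)$. We show that, for small real $t$,

$$
\limsup_{L\to\infty}\Lambda_L[\phi+t\psi]\le\int_0^n(\phi+t\psi)\,\Xi(m,0)\,dm-\mathcal A+Ct^2 . \tag{17}
$$

Choose a smooth $\chi(\tau)$ with $\chi(0)=1$ and $\chi=0$ for $\tau\le-1$. Take $\delta$ small enough that $I=[\delta,n-\delta]$ contains the support of $\psi$. On $I$, put

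$$
\vartheta=\theta+t\chi(\tau)\psi(m),\qquad p=P(\rho)+t\chi'(\tau)\int_0^m\psi .
$$

Then $\vartheta_\tau=p_m$. Outside $I$, set $\vartheta=0$ and extend $p$ continuously by constants.

Where $p\ne P$, the density $\rho\ge m$ is bounded away from zero. So $p>0$ for small $t$, and $\mu''$ is bounded there by Eq. (A3).

With averages taken in the normalized state $U_\vartheta\Psi$, we have, uniformly for $\tau\in[-T,0]$,

$$
\begin{aligned}
\frac{d\Lambda_L}{d\tau}&=\Big\langle\int_0^np_m\,y\,dm\Big\rangle=p(n-\delta)-\Big\langle\int_0^1p(\mathcal M_L)\,d\xi\Big\rangle\\
&\le p(n-\delta)+e(n)+\int_I[\vartheta^2-\mu(p)]\,dm+o(1).
\end{aligned}
$$

The second line uses Lemma 2, Eq. (14) and $\mu\ge0$.

Taylor expansion and Eq. (16) give

$$
\vartheta^2-\mu(p)\le\vartheta\,\Xi_\tau-p\,\Xi_m-\theta^2-\frac{e(\rho)}\rho+Ct^2\mathbf 1_{\tau>-1},
$$

with $C$ independent of $\delta$ and $T$. Integrating $p\,\Xi_m$ by parts and using $p_m=\vartheta_\tau$, we obtain

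$$
\begin{aligned}
\frac{d}{d\tau}\Big(\Lambda_L-\int_I\vartheta\,\Xi\,dm\Big)\le{}& e(n)-\int_I\Big(\theta^2+\frac{e(\rho)}{\rho}\Big)dm\\
&+p\,\Xi\big|_{\delta}+p(1-\Xi)\big|_{n-\delta}+Ct^2\mathbf 1_{\tau>-1}+o(1).
\end{aligned}
$$

Integrate over $[-T,0]$ with $T>1$. At $\tau=-T$, the quantity in parentheses on the left is at most $\int\theta(m,-T)\,dm$, since $0\le y\le1$. At $\tau=0$, restricting $\vartheta$ to $I$ changes $\Lambda_L$ by at most $2\delta\phi$.

Now let $L\to\infty$, then $\delta\to0$, then $T\to\infty$. The boundary terms vanish by Lemma 1(a,d), and the initial term vanishes by Lemma 1(c). Monotone convergence gives Eq. (17). Since $\Lambda_L[\phi]\ge0$, this also shows that $\mathcal A<\infty$.

### C. Lower bound

We now prove

$$
\liminf_{L\to\infty}\Lambda_L[\phi]\ge\phi\int_0^n\Xi(m,0)\,dm-\mathcal A . \tag{18}
$$

Fix $J$ and put $m_i=in/J$. Let $Y$ be strictly increasing and piecewise linear with nodes $m_i$, with $Y(0)=0$ and $Y(n)=1$. Let $g_Y$ be the product of Dirichlet ground states in the boxes $[LY(m_{i-1}),LY(m_i)]$. Each box holds $N/J+O(1)$ particles, the numbers being chosen independently of $Y$.

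By Lemma 2, $y\to Y$ in mean square in this state. Its energy satisfies

$$
\frac{\langle H\rangle_{g_Y}}{L}\to\mathcal E(Y)=\int_0^n\epsilon(Y')\,dm,\qquad \epsilon(b)=b\,e(1/b).
$$

The function $\epsilon$ is convex and decreasing, and $\mathcal E(Y)\ge e(n)$.

Jensen's inequality gives

$$
\Lambda_L[\phi]\ge\phi\Big\langle\int y\,dm\Big\rangle_{g_Y}+\bar h[g_Y]-\frac1{2L^2}\int g_Y^2\ln g_Y^2 . \tag{19}
$$

The logarithmic Sobolev inequality [16] bounds $\int g^2\ln g^2$ by $\|\nabla g\|^2=O(L)$. It remains to bound $\bar h[g_Y]$ from below.

*Starting point.* Jensen's inequality also gives $\bar h[\Psi]\ge-N\ln L/2L^2$. Lemma 3 then yields $\liminf\bar h[g_Y]\ge0$ for the uniform profile $Y=m/n$.

*One step.* Let $\tilde Y$ be another profile. Transport $g_Y^2$ by mapping each box affinely to the corresponding box of $(1-s)Y+s\tilde Y$. Call the resulting state $g_s$, and let $V$ be the velocity field of the transport in configuration space. Then

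$$
\frac d{ds}\int g_s^2h=\int g_sV\cdot(g_s\nabla h-\nabla g_s)-\frac12\int g_s^2\,\nabla\!\cdot V .
$$

The last term is $O(L)$. Also $L^{-3}\int g_s^2|V|^2\to\|\tilde Y-Y\|^2$, where the norm is that of $L^2(0,n)$.

Let $\sigma\ge1$ be the largest compression factor of a box. Scaling gives $\langle H\rangle_{g_s}\le\sigma^2\langle H\rangle_{g_Y}$. We apply Eq. (15) and the Cauchy-Schwarz inequality, and then use Lemma 3 to replace $g_1$ by $g_{\tilde Y}$. This gives

$$
\liminf\big(\bar h[g_{\tilde Y}]-\bar h[g_Y]\big)\ge-\|\tilde Y-Y\|\sqrt{\sigma^2\mathcal E(Y)-e(n)} .
$$

*A path.* Take a piecewise $C^1$ path $Y_\tau$ of profiles that starts at $m/n$ and ends at $Y_0$. Sum the last inequality over a finite partition of the path, and then refine the partition. We obtain

$$
\liminf\bar h[g_{Y_0}]\ge-\int\|\dot Y\|\sqrt{\mathcal E-e(n)}\,d\tau\ge-\int\Big[\tfrac14\|\dot Y\|^2+\mathcal E-e(n)\Big]d\tau . \tag{20}
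$$

For $-T\le\tau\le0$, choose the interior nodes $Y_\tau(m_i)=\Xi(m_i,\tau)$. Convexity and monotonicity of $\epsilon$ give $\mathcal E(Y_\tau)-e(n)\le\Delta(\tau)$.

Precede this path by a straight segment of unit duration from $m/n$ to $Y_{-T}$. By convexity, the segment contributes at most $\frac14\|Y_{-T}-m/n\|^2+\Delta(-T)$ to the last integral in Eq. (20).

As $J\to\infty$, we have $Y_\tau\to\Xi(\cdot,\tau)$ and $\dot Y_\tau\to2\theta$, pointwise and boundedly. Finally, let $T\to\infty$ along a sequence with $\Delta(-T)\to0$, which exists because $\mathcal A<\infty$. Equations (19) and (20) then give Eq. (18).

### D. Convergence of the density

Subtracting Eq. (18) from Eq. (17) gives

$$
\limsup\frac1{2L^2}\ln\Big\langle\exp\Big(2tL^2\!\int\psi\,[y-\Xi(\cdot,0)]\,dm\Big)\Big\rangle_\phi\le Ct^2 .
$$

By Markov's inequality with small $t$ of either sign, any fixed deviation of $\int\psi y$ from $\int\psi\,\Xi(\cdot,0)$ has probability at most $e^{-aL^2}$.

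Both $y$ and $\Xi(\cdot,0)$ are monotonic, and the latter is continuous. Finitely many test functions therefore control $y$ on any finite grid. Passing to inverse functions proves the convergence $\mathcal M_L\to\mathcal M$ stated in the Theorem.

By Eq. (6), the set $\{\varrho>\rho\}$ is an interval of length $G'(\rho)$ ending at $\xi=1$. Hence

$$
n\big(\tfrac12-D\big)=\int_0^1(1-\xi)\varrho\,d\xi=\frac12\int_0^\infty G'(\rho)^2d\rho .
$$

Equations (A7) and (A4) turn this into Eq. (5). ∎

## V. Summary and outlook

We have solved the ground-state NHSE of the repulsive Lieb-Liniger gas at finite density. The results are as follows.

(I) The density profile and mean displacement are given by Eqs. (4) and (5) for all $c,\phi>0$.

(II) Repulsion strictly reduces the displacement, which stays above its positive TG value. The momentum broadening is not monotonic in the coupling.

(III) Every nonzero imaginary potential creates a macroscopic void. The wall singularity and the strong-field skin depth both differ qualitatively from their TG forms.

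We have not treated the attractive bound and scattering states of Ref. [3], and we have not proved monotonicity at each finite $N$. The attractive scattering branch is a natural next problem. It needs a new argument, because our lower bound uses the positivity of the ground state.

## Appendix A: Bethe-ansatz identities and the function G

### 1. Differential equation

Define the dressing of a function $F$ by $F^{\rm dr}(k)=F(k)+\int_{-Q}^Q\mathcal K(k-q)F^{\rm dr}(q)\,dq$. On $[-Q,Q]$ the integral operator is symmetric and positivity preserving, with sup norm $\frac2\pi\arctan(Q/c)<1$. We have $Z=1^{\rm dr}(Q)$.

Differentiating the dressing equation in $k$ and in $Q$ gives

$$
\frac{dF^{\rm dr}(Q)}{dQ}=(F')^{\rm dr}(Q)+R\,F^{\rm dr}(-Q),\qquad \frac d{dQ}\int f_\rho F\,dk=\frac Z\pi F^{\rm dr}(Q). \tag{A1}
$$

Here $R=2[\mathcal K(\cdot+Q)]^{\rm dr}(Q)>0$, and the second identity holds for even $F$. In particular, $dZ/dQ=RZ$ and $d\rho/dQ=Z^2/\pi$.

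Let $B$ and $S$ be the dressings of $\cos\lambda k$ and $\sin\lambda k$, evaluated at $k=Q$. Then Eq. (A1) gives

$$
\partial_\rho A_\rho=\frac BZ,\qquad \frac{d(B/Z)}{dQ}=-\frac{\lambda S}{Z},\qquad \frac{d(ZS)}{dQ}=\lambda ZB=\pi\lambda\frac{dA_\rho}{dQ}.
$$

Both $ZS$ and $A_\rho$ vanish at $Q=0$, so $ZS=\pi\lambda A_\rho$. Therefore

$$
\partial_\rho^2A_\rho=-\lambda^2\kappa A_\rho,\qquad e''=2\rho\kappa,\qquad \kappa=\pi^2/Z^4 , \tag{A2}
$$

where the second equation is the $\lambda^2$ term of the first. These relations are known [10,17] and form a Krein system [18].

By scaling, $Z$ and $\rho/c$ are strictly increasing functions of $Q/c$ alone. Thus $\kappa$ strictly decreases with $\rho$ and strictly increases with $c$.

The bounds $2\pi\mathcal K\le2/c$ and $f_\rho\ge1/2\pi$, together with the operator norm above, give

$$
1\le Z\le1+\frac{2\rho}c,\qquad \rho\le C(1+Q)^2,\qquad e\ge\frac{Q^3}{3\pi},\qquad P\le C\rho^3 . \tag{A3}
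$$

Hence $e/\rho\to\infty$, and $P$ increases from $0$ to $\infty$.

### 2. Integral representation

The Fourier transform of $\mathcal K$ is $e^{-c|\lambda|}$. Plancherel's theorem and Eq. (2) therefore give

$$
\int wA_\rho A_r\,d\lambda=\min(\rho,r). \tag{A4}
$$

For $0\le\theta\le\phi$, define

$$
G(\rho,\theta)=\int wA_\rho A_n\,\frac{\cosh\lambda(\phi-\theta)}{\cosh\lambda\phi}\,d\lambda .
$$

By Eq. (A4) this function is continuous, and $G(\rho,0)=\min(\rho,n)$. It is smooth for $\theta>0$, where

$$
G_{\rho\rho}+\kappa G_{\theta\theta}=0,\qquad G_\theta(\rho,\phi)=0,\qquad G(\rho,\phi)=G(\rho).
$$

The ratio of hyperbolic cosines is the Fourier transform of the probability density

$$
s_\theta(k)=\frac1\phi\,\frac{\sin(\pi\theta/2\phi)\cosh(\pi k/2\phi)}{\cosh(\pi k/\phi)-\cos(\pi\theta/\phi)} .
$$

Plancherel's theorem and Eq. (2) now yield

$$
n-G(\rho,\theta)=\int_{|k|>Q(\rho)}(1+2\pi\mathcal K*f_\rho)\,(s_\theta*f_n)\,dk . \tag{A5}
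$$

For large $\rho$ it follows that, uniformly in $\theta$,

$$
n-G(\rho,\theta)\le C\rho\,e^{-\pi Q/2\phi}\le Ce^{-a\sqrt\rho},\qquad n-G(\rho)\ge C^{-1}e^{-\pi Q/2\phi}. \tag{A6}
$$

### 3. Concavity and monotonicity

Put $u(\rho,t)=\int wA_\rho A_ne^{-\lambda^2t}d\lambda$. It satisfies

$$
\kappa u_t=u_{\rho\rho},\qquad u(\rho,0)=\min(\rho,n),\qquad u(0,t)=0,\qquad |u|\le\sqrt{\rho n}.
$$

The comparison principle holds for subsolutions of growth $O(\sqrt\rho)$. To see this, subtract the solution $\varepsilon\rho$, apply the maximum principle on a large rectangle, and let $\varepsilon\to0$.

Comparison with $0$, $\rho$ and $n$ gives $0\le u\le u(\cdot,0)$. Comparison with time translates then gives $u_t\le0$. In fact $u_t<0$ for $\rho,t>0$. Otherwise the strong maximum principle, applied to $u_t$, would make $u$ equal to its nonsmooth initial value at a positive time.

Let $T_\theta$ be the exit time from $(0,2\phi)$ of Brownian motion with generator $\partial_\theta^2$, started at $\theta$. Its Laplace transform is $\mathbb Ee^{-\lambda^2T_\theta}=\cosh\lambda(\phi-\theta)/\cosh\lambda\phi$, so

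$$
G(\rho,\theta)=\mathbb E\,u(\rho,T_\theta).
$$

Consequently $0\le G\le\min(\rho,n)$, and for $\rho,\theta>0$ we have $G_{\rho\rho}<0$, $G_\rho>0$, $G_{\theta\theta}>0$ and $G_\theta\le0$. Since $T_\phi$ scales as $\phi^2$, $G(\rho)$ strictly decreases with $\phi$.

For two couplings $c_1<c_2$, the difference $d=u_1-u_2$ vanishes on the parabolic boundary and obeys

$$
\kappa_1d_t-d_{\rho\rho}=(\kappa_2-\kappa_1)\,\partial_tu_2<0 .
$$

Hence $d<0$ for $\rho,t>0$, and $G(\rho)$ strictly increases with $c$.

### 4. Parseval identity

By Eq. (A4), the map $\mathbf 1_{[0,\rho]}\mapsto A_\rho$ extends to an isometry from $L^2(0,\infty)$ into the even functions of $L^2(w\,d\lambda)$.

This isometry is onto. Suppose an even $F$ is orthogonal to every $A_\rho$, and let $b\in L^2$ be the Fourier transform of $wF$. Then $\int_{-Q}^Qf_\rho b\,dk=0$ for all $Q$. Differentiating gives

$$
\frac Z\pi\, b(Q)+\int_{-Q}^Q(\partial_Qf_\rho)\,b\,dk=0
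$$

almost everywhere. This is a homogeneous Volterra equation with a locally bounded kernel, so $b=0$.

By Eq. (3), the preimage of $A_n/\cosh\phi\lambda$ is $G'$. By Eq. (6), $G'=\int_0^1\mathbf 1_{[0,\varrho(\xi)]}\,d\xi$. Therefore

$$
\int_0^\infty G'^2d\rho=\int\frac{wA_n^2}{\cosh^2\phi\lambda}\,d\lambda,\qquad \int_0^1A_{\varrho(\xi)}(\lambda)\,d\xi=\frac{A_n(\lambda)}{\cosh\phi\lambda}. \tag{A7}
$$

## Appendix B: Construction of the flow

This appendix proves Lemma 1. For $\rho>0$ and $0<\theta\le\phi$, set

$$
m=G-\rho G_\rho,\qquad \tau=\frac{G_\theta}{2\rho},\qquad \Xi=1-G_\rho+2\theta\tau .
$$

Differentiating, and using $P'=2\rho^2\kappa$, gives

$$
m_\rho=P'\tau_\theta>0,\qquad m_\theta=-2\rho^2\tau_\rho,\qquad d\Xi=\frac{dm}\rho+2\theta\,d\tau . \tag{B1}
$$

The first equality says that the form $\theta\,dm+P\,d\tau$ is closed. So Eq. (16) follows once $(m,\tau)$ are shown to be global coordinates.

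*Level curves.* Concavity and Eq. (A6) give, uniformly in $\theta$,

$$
0<m\le\rho,\qquad 0<n-m\le3[n-G(\rho/2,\theta)]\le Ce^{-a\sqrt\rho}. \tag{B2}
$$

Thus, for each $\theta$, $m$ increases from $0$ to $n$. Each level set of $m$ is a smooth curve parametrized by $\theta\in(0,\phi]$. Along it,

$$
\frac{d\tau}{d\theta}=\frac{m_\rho}{P'}+\frac{m_\theta^2}{2\rho^2m_\rho}>0 .
$$

At $\theta=\phi$ we have $\tau=0$ and $\Xi=1-G'(\rho)$, which gives (b).

*The limit $\theta\to0$.* The concave functions $G(\cdot,\theta)$ converge to $\min(\cdot,n)$. Hence $m\to0$ for $\rho<n$ and $m\to n$ for $\rho>n$, so every level curve tends to the point $(\rho,\theta)=(n,0)$.

By convexity in $\theta$, for any fixed $\theta'>0$,

$$
\limsup_{(\rho,\theta)\to(n,0)}G_\theta\le-\frac{n-G(n,\theta')}{\theta'} .
$$

As $\theta'\to0$, the ratio $s_{\theta'}(k)/\theta'$ has a positive limit that behaves as $1/\pi k^2$ near $k=0$. The integral of $(k-q)^{-2}$ over $|q|<Q<k$ diverges. By Eq. (A5) and Fatou's lemma, the right side above tends to $-\infty$.

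Thus $\tau\to-\infty$ on every level curve, and $(\rho,\theta)\mapsto(m,\tau)$ is a diffeomorphism onto $(0,n)\times(-\infty,0]$.

Convexity also gives $\theta|G_\theta|\le G(\rho,0)-G(\rho,\theta)\to0$ along the curve. Moreover $G_\rho=(G-m)/\rho\to1-m/n$. This proves (c). Since $\Xi_\tau>0$ and $\Xi\le1-G_\rho<1$, (a) follows.

*The walls.* As $m\to n$, Eq. (B2) gives $\rho\le C\ln^2(n-m)$. Together with $1-\Xi\le1-m/n$ and $P\le C\rho^3$, this shows $P(1-\Xi)\to0$ uniformly.

Now take any sequence with $m\to0$. By Eq. (B2), $\rho$ stays bounded, so along a subsequence $(\rho,\theta)\to(\rho_*,\theta_*)$. If $\rho_*=0$, then $P\to0$. Otherwise we must have $\theta_*=0$ and $\rho_*\le n$. Then $G_\rho=(G-m)/\rho\to1$, so $\Xi\to0$. In both cases $P\Xi\to0$, which proves (d). ∎

## Appendix C: Two many-body estimates

### 1. Proof of Lemma 2

Cut the box into $J$ equal cells with Neumann walls, and let $\rho_i\le nJ$ be the density in cell $i$. The convergence of the energy per length stated in Sec. II is uniform on bounded ranges of density. For fixed $J$, therefore,

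$$
\frac HL\ge\frac1J\sum_{i=1}^Je(\rho_i)-o(1) \tag{C1}
$$

as quadratic forms.

In the ground state, strict convexity of $e$ then forces every $\rho_i$ to converge in probability to the mean density. This is the second assertion of the lemma.

For the first assertion, note that across cell $i$ the function $\mathcal M_L$ runs through an interval $I_i$ of length $\rho_i/J$. With $p_i=\min_{I_i}p$, the cell contributes at least

$$
\frac{e(\rho_i)+p_i}J\ge|I_i|\,\mu(p_i).
$$

Fix $\eta>0$. If $|I_i|\le\eta$, the right side equals $\int_{I_i}\mu(p)\,dm$ up to $|I_i|\,\omega(\eta)$, where $\omega$ is a common modulus of continuity of the functions $\mu\circ p$.

If $|I_i|>\eta$, then $\rho_i>\eta J$. For large $J$, the term $e(\rho_i)/J$ alone exceeds $|I_i|\max\mu(p)$, because $e/\rho\to\infty$.

Sum over the cells, and let $L\to\infty$, then $J\to\infty$, then $\eta\to0$. ∎

### 2. Proof of Lemma 3

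Equation (15) implies

$$
\|g\nabla h\|\le2\langle H\rangle_g^{1/2}. \tag{C2}
$$

Let $\eta_1,\dots,\eta_N$ be independent with density $2\sin^2\pi\eta$ on $(0,1)$. Define the smoothed function

$$
h_1(x)=\mathbb E\,h\big((1-1/L)x+\eta\big),
$$

which is symmetric in $x$.

*Smoothing changes $\bar h$ negligibly.* Draw $x$ from $g^2$ and follow the path $(1-s/L)x+s\eta$ for $0\le s\le1$. Its speed is at most $\sqrt N$.

Conditionally on $\eta$, the point has law $g_s^2$, where $g_s\in H_0^1$ is a dilated translate of $g$. Its kinetic energy is $O(L)$. The one-dimensional inequality $\int\delta(x_j-x_l)g_s^2\le\|\partial_jg_s\|$ bounds its interaction energy by $2cN^{3/2}\|\nabla g_s\|=O(L^2)$. By Eq. (C2),

$$
\Big|\int g^2(h-h_1)\Big|=O(L^{3/2}). \tag{C3}
$$

*The smoothed function is macroscopically continuous.* Apply Eq. (C2) to the product state that defines $h_1(x)$. This gives

$$
|\nabla h_1(x)|\le2\sqrt{\pi^2N+4c\,\nu(x)},
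$$

where $\nu(x)$ is the number of pairs with $|x_j-x_l|<2$.

For an ordered configuration $x$ and $0<s\le1$, put $x_j^s=(1-s)x_j+sj/n$. Neighbouring points of $x^s$ are at least $s/n$ apart. Hence $\nu(x^s)\le2nN/s$ and $|\nabla h_1(x^s)|\le C\sqrt{L/s}$. Since $|dx^s/ds|\le L\sqrt N$, integration gives $|h_1(x)-h_1(x^s)|\le CL^2\sqrt s$.

For two ordered configurations $x$ and $\tilde x$, the same gradient bound holds on the segment from $x^s$ to $\tilde x^s$. Using $|x-\tilde x|=L^{3/2}\|y-\tilde y\|$, we obtain

$$
L^{-2}|h_1(x)-h_1(\tilde x)|\le C\Big(\sqrt s+\frac{\|y-\tilde y\|}{\sqrt s}\Big).
$$

Average this over independent draws from $g^2$ and $\tilde g^2$, and use Eq. (C3). Letting $L\to\infty$ and then $s\to0$ proves the lemma. ∎
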